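\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hon}{\mathrm{hon}}
\newcommand{\ram}{\texttt{RAM}}
\newcommand{\dram}{\texttt{DRAM}}

\title{The Price of Patience in Multi-agent Adaptive Mechanism Design}
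\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a principal who runs a mechanism for $T$ rounds, does not know the joint distribution of the agents' signals, and faces $N$ patient agents who maximize their total utility. For myopic agents, Han, Simchi-Levi, Tan and Zhao showed that learning the distribution costs only $\tilde O(N\sqrt T)$ above the full-information payment. With patient agents that benchmark is in general unattainable, and we determine the one that replaces it. For every compact class of full-rank distributions with identifiable labels, and every fixed allocation rule, the least rent per round converges to the value of a longest chain of imitations inside the class. One mechanism attains this value at all distributions simultaneously. It uses no ground truth, and every best response to honest peers is honest in all rounds with probability at least $1-\varepsilon$. In a labeling model with effort cost $c$ and unknown skills $\theta_i\ge\theta_0$, the optimal payment per round is $c\,(1+\ln(\theta_i/\theta_0))$. The minimax regret against this payment is $\Theta(cN\min\{\sqrt{T\ln(1/\varepsilon)},T\})$ for all $\varepsilon\le T^{-2}$, and requiring $\varepsilon=0$ raises the payment to at least $c\,\theta_i/\theta_0$. In a two-value auction, the same theorem gives an explicit interpolation between full surplus extraction and the dominant-strategy rent.
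\end{abstract}

\section{Introduction}

Bayesian mechanism design gives strong answers to a designer who knows how private signals are distributed. When signals are correlated, each report can be checked against the others, and the agents can be left with no rent at all \citep{CM88}. The same idea lets a platform buy information that it cannot verify \citep{MRZ05}. The standard objection, due to \citet{Wilson87}, is that designers do not have this knowledge.

Online learning suggests a remedy: run the mechanism repeatedly and estimate the distribution from past reports. \citet{HSTZ25} carried out this program for the elicitation of costly information. Their mechanism \dram{} keeps $N$ agents truthful for $T$ rounds with high probability. It pays only $\tilde O(N\sqrt T)$ more than the cost of their effort, and they prove this rate optimal up to logarithms. Their agents are \emph{myopic}. Yet the same agents supply the data in every round, and an agent who looks ahead knows that today's reports set tomorrow's pay.

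Consider image labeling at cost $c$ per image. An agent of skill $\theta$ perceives the true label with probability $\theta$ and a uniformly random label otherwise. Suppose that an agent of skill $2\theta$ inspects a random half of the images and guesses on the rest. Her data are then distributed exactly like those of an honest agent of skill $\theta$. A mechanism that learns to pay every honest agent about $cT$ will pay her about $cT$, for effort worth $cT/2$. More data cannot expose her, and neither can ground truth.

In this work we ask what learning can achieve against such agents. How much rent must a patient agent be left when the distribution is unknown? Which mechanism leaves exactly that much, and how fast does it get there?

\subsection{Our Contribution}

Our model contains that of \citet{HSTZ25}, with patient agents in place of myopic ones. It also allows any fixed allocation rule with known quasilinear utilities, an extension they raise in a remark.

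\textbf{The optimal rent.}
An agent can imitate another distribution in the class by garbling her signal. The type she imitates can imitate a third, and so on. Let $U(P)$ be the largest total gain along such a chain starting at $P$. Every mechanism that is truthful with probability $1-\varepsilon$ leaves a rent of at least $T(U(P)-O(\varepsilon))$ (Theorem~\ref{thm:lower}). Conversely, one sequence of mechanisms leaves at most $T(U(P)+o(1))$ at every $P$ (Theorem~\ref{thm:main}). So there is no trade-off between distributions, and the full-information benchmark is attainable exactly when $U\equiv0$.

\textbf{Closed forms.}
In the labeling model with at least three agents of skills $\theta_i\ge\theta_0$, agent $i$'s rent is $c\ln(\theta_i/\theta_0)$. For categorical signals with a known lower bound on the determinant, it is a logarithm of the determinant mutual information of \citet{Kong24}. In a two-value auction it is the dominant-strategy rent multiplied by $1-\lambda/\det P$, where $\lambda$ is the known lower bound on $\det P$ (Proposition~\ref{prop:closed}).

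\textbf{Optimal regret and the cost of certainty.}
When $U$ is smooth, as in all these examples, our mechanism exceeds it by $O(\sqrt{T\ln(T/\varepsilon)})$ per agent (Theorem~\ref{thm:rate}). For labeling we prove a matching lower bound, including the dependence on $\varepsilon$ (Corollary~\ref{cor:minimax}). The small failure probability is essential. With two labelers and $\varepsilon=0$, a fixed agreement bonus is exactly optimal, so learning brings no benefit.

\subsection{Related Work}

\subsubsection{Learning mechanisms from strategic agents}

The closest work is \citet{HSTZ25}. We take from it the model, the high-probability notion of truthfulness, and the use of a shrinking safety margin. \citet{ARS13} showed that a fully patient buyer forces linear regret in repeated pricing. \citet{KN21} protect the learning of reserve prices by using only the other bidders' data. That device requires the others to reveal the relevant parameter, and they do not reveal an agent's own skill. \citet{FHHK14} extract full surplus under an unknown prior from samples that the bidders cannot influence. \citet{LRS22} study static surplus extraction under ambiguous beliefs. In our problem the agents themselves produce all the samples.

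\subsubsection{Screening and dynamic contracts}

Longest-path formulas for rents go back to \citet{Rochet87}. Along a one-dimensional family of skills, our logarithm is the envelope formula of \citet{Mirrlees71} and \citet{LT86}. \citet{PST14} give dynamic envelope formulas for a known type process. Disciplining an agent through her empirical frequencies is the idea behind \citet{Radner81} and \citet{JS07}, where the distribution is known. The difficulty here is that the chain formula describes only stationary imitation. We must show that nothing more is gained by an agent who watches the sampling noise and reacts to it, and that she does not deviate even once.

Our result for $\varepsilon=0$ is close in spirit to the linearity theorem of \citet{HM87}. \citet{PJ14} and \citet{BM19} study shirking that manipulates the principal's beliefs when neither party initially knows the agent's productivity.

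\subsubsection{Peer prediction}

Multi-task mechanisms obtain truthfulness without knowing the prior \citep{DG13,Kong24}. Our use of a determinant to punish garbling comes from \citet{Kong24}. \citet{Kong22} optimizes payments for a given finite set of effort levels, and \citet{LC17} learn a bonus level when effort costs are unknown. Recent papers study the number of tasks needed \citep{Kong26,ABC26} and show that the determinant mechanism withstands joint deviations across tasks \citep{Frongillo26}. To our knowledge, no earlier work determines the least payment that sustains effort from patient agents under an unknown prior.

\section{Problem Formulation}

There are $N\ge2$ agents, $T\ge2$ rounds, and a set $\cY$ of $d\ge2$ signals. The signal profiles of different rounds are independent draws from a law $P$ on $\cY^N$. The principal knows only that $P$ lies in a compact class $\cP$.

Following \citet{HSTZ25}, we evaluate each agent's incentives against honest peers. The agents' payment rules can then be designed separately, so we fix one agent $i$. Write $X_t$ for her signal and $W_t$ for the profile of the others. We regard $P$ as a matrix with rows $x\in\cY$, columns $w$, and $D$ entries in total. Let $\mu$ be the law of $W_t$.

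In round $t$ the agent chooses whether to observe $X_t$ at cost $c\ge0$, written $e_t\in\{0,1\}$. She also chooses a map $\tau_t:\cY\to\cY$, which must be constant if $e_t=0$, and reports $Z_t=\tau_t(X_t)$. She is \emph{honest} in the round if she observes and uses the identity map. Reports are simultaneous and then become public, as do payments. Her payment $R_t$ may depend on the public history and the current reports, and may be randomized over finitely many values. A strategy $\sigma$ may be randomized and may depend on the public history and her past observations.

The agent also receives a gross payoff $b(X_t,Z_t,W_t)$, for a known function $b$. This function encodes an allocation rule and her valuations. Pure elicitation, the setting of \citet{HSTZ25}, is the case $b\equiv0$. The agent is risk-neutral and \emph{patient}: she maximizes
\[
u_P(\sigma)=\E_P\sum_{t=1}^T\big[b(X_t,Z_t,W_t)+R_t-c\,e_t\big].
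\]
Her \emph{rent} is $r(P)=\max_\sigma u_P(\sigma)$. A mechanism is \emph{$\varepsilon$-truthful} if, for every agent and every $P\in\cP$, it has two properties:
\begin{itemize}
\item \textbf{Truthfulness:} some best response $\sigma_P$ is honest in all $T$ rounds with probability at least $1-\varepsilon$.
\item \textbf{Participation:} $r(P)\ge0$.
\end{itemize}
The principal's objective is to minimize rents. When $b\equiv0$, the expected payment under $\sigma_P$ lies between $r(P)+(1-\varepsilon)cT$ and $r(P)+cT$. The rent is thus the counterpart of the regret of \citet{HSTZ25}.

\begin{assumption}\label{ass}
Every $P\in\cP$ has rank $d$, and no nontrivial permutation of its rows belongs to $\cP$.
\end{assumption}

The rank condition corresponds to the invertible belief matrix of \citet{HSTZ25}. The second condition fixes the meaning of the labels, which they do through a ground-truth phase. Assumption~\ref{ass} is in force throughout.

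\begin{remark}
Truthfulness is required at every $P$, so it must hold for an agent who knows her own situation. Our mechanism does not need her to know it: Theorem~\ref{thm:ic} covers every belief over $\cP$.
\end{remark}

We write $\|\cdot\|$ for the entrywise $\ell_1$ norm. Let $\cP^\rho$ be the set of real matrices within distance $\rho$ of $\cP$. Put $\beta(x,z,w)=b(x,z,w)-b(z,z,w)$, and choose the unit of money so that $c+2\max|\beta|\le1$. The closed forms below are homogeneous and hold in any unit.

\section{Mechanism Design against Imitation}

\subsection{The Imitation Rent}

A \emph{garbling} is a column-stochastic $d\times d$ matrix $L$, where $L(z,x)$ is the probability of reporting $z$ on signal $x$. It changes the law of the reports from $P$ to $LP$. Define
\[
\dev(L)=d-\tr L,\qquad s(L)=\sum_z\min_xL(z,x).
\]
The first quantity measures the distance from honesty. The second is Doeblin's coefficient. We can write
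\begin{equation}\label{eq:doeblin}
L=(1-s(L))\,S+s(L)\,q\one^{\top}
\end{equation}
with a garbling $S$ and a probability vector $q$. So the agent can carry out $L$ while skipping the observation with probability $s(L)$. Compared with an honest agent facing the law $LQ$, an agent who faces $Q$ and uses $L$ gains
\[
\Gamma(L,Q)=c\,s(L)+\sum_{x,z,w}L(z,x)\,Q(x,w)\,\beta(x,z,w)
\]
per round.

\begin{definition}[Imitation rent]
A \emph{chain} in a set $\cS$ from $Q_0\in\cS$ is a finite, possibly empty, sequence of links $(L_j,Q_j)$, where $L_j$ is a garbling and $Q_j\in\cS$. Its value at penalty $\Lambda$ is
\[
\sum_j\Big[\Gamma(L_j,Q_{j-1})-\Lambda\,\|Q_j-L_jQ_{j-1}\|\Big].
\]
Let $U^{\cS}_\Lambda(Q_0)$ be the supremum of these values. The \emph{imitation rent} is $U(P)=\inf_{\Lambda>0}U^{\cP}_\Lambda(P)$.
\end{definition}

A link with $Q_j=L_jQ_{j-1}$ is an exact imitation. The penalty term admits nearly exact ones, which a mechanism with finitely many samples cannot separate from exact ones. Long chains cannot gain without limit, because garbling reduces a determinant.

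\begin{lemma}[Margin function]\label{lem:margin}
There are $\rho_0\in(0,1/2]$, $M>0$, $\Lambda_0\ge1$ and a $\Lambda_0$-Lipschitz function $\Psi:\R^D\to[0,M]$ such that
\[
\Psi(LQ)+\dev(L)\le\Psi(Q)\qquad\text{for all $Q\in\cP^{\rho_0}$ and all garblings $L$.}
\]
\end{lemma}

The imitation rent is also the value of a linear program. Call a Lipschitz function $\Phi:\R^D\to\R$ a \emph{rent function} if
\begin{equation}\label{eq:lp}
\Phi(P)\ge0\quad\text{and}\quad\Phi(LP)+\Gamma(L,P)\le\Phi(P)\qquad\text{for all $P\in\cP$ and all garblings $L$.}
\end{equation}

\begin{proposition}[Duality]\label{prop:dual}
For every $P\in\cP$, we have $U(P)=\inf\{\Phi(P):\Phi\text{ is a rent function}\}\le M$.
\end{proposition}

\begin{theorem}[The imitation rent is unavoidable]\label{thm:lower}
For every horizon $T$, every $\varepsilon$-truthful mechanism, and every $P\in\cP$,
\[
r(P)\ge T\,\big(U(P)-2M\varepsilon\big).
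\]
\end{theorem}

No bound on the size of the payments is assumed. Large bets, which drive full surplus extraction under a known prior, do not help here.

\subsection{Closed Forms}

\begin{example}[Labeling]\label{ex:label}
Let $b\equiv0$ and $\theta_0\in(0,1)$. Each task has a uniform label in $\cY$. Independently across agents, agent $j$ perceives it with probability $\theta_j$ and otherwise perceives a uniformly random label. The class consists of all skill vectors in $[\theta_0,1]^N$. This is the family used in the experiments of \citet{HSTZ25}.
\end{example}

\begin{example}[Categorical signals]\label{ex:det}
Let $b\equiv0$, $N=2$ and $\lambda>0$. Write $p$ for the law of $X$. The class consists of all $P$ with $|\det P|\ge\lambda$ such that $P-p\mu^\top$ is nonnegative on the diagonal and nonpositive off it.
\end{example}

\begin{example}[Auction]\label{ex:auction}
Let $c=0$ and $N=d=2$. A bidder with signal $x\in\{1,2\}$ has value $v_x$, where $v_1<v_2$. In each round an item goes to the higher report, with ties broken uniformly. The class consists of all $P$ with $\det P\ge\lambda$, where $\lambda>0$.
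\end{example}

\begin{proposition}[Closed forms]\label{prop:closed}
Each class below satisfies Assumption~\ref{ass}. In each, $U$ is the restriction to $\cP$ of a rent function that is $C^2$ near $\cP$.
\begin{enumerate}
\item[(a)] In Example~\ref{ex:label}, $U=c\ln(\theta_i/\theta_0)$ if $N\ge3$, and $U=c\ln(\theta_1\theta_2/\theta_0^2)$ if $N=2$. If $N\ge3$ and the class is restricted to equal skills, then $U=0$.
\item[(b)] In Example~\ref{ex:det}, $U=\dfrac{c}{d-1}\ln\dfrac{|\det P|}{\lambda}$.
\item[(c)] In Example~\ref{ex:auction}, $U=\dfrac{v_2-v_1}{2}\,P(2,1)\Big(1-\dfrac{\lambda}{\det P}\Big)$.
\end{enumerate}
\end{proposition}

Part (a) shows that an unknown skill is free when the peers reveal it and costly when they do not. In part (c), the factor $\frac12(v_2-v_1)P(2,1)$ is the rent in the efficient dominant-strategy auction with the highest ex post individually rational prices. The seller extracts the full surplus when $\det P$ equals the known bound. As $\lambda\to0$, her advantage over the dominant-strategy auction disappears, however long she observes the bidders.

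\section{Adaptive Mechanism Design}

Algorithm~\ref{alg} presents the \emph{Rent-Adjusted Mechanism} (\ram). It evaluates a rent function at the empirical distribution of the reports and pays that rent outright.

\begin{algorithm}[h]
\caption{Rent-Adjusted Mechanism (\ram) for agent $i$}\label{alg}
\DontPrintSemicolon
\KwIn{horizon $T$; tolerance $\varepsilon\in(0,1)$; a $\Lambda$-Lipschitz function $\Phi$ with $\Lambda\ge1$; slack $\gamma\ge0$.}
Set the radius $\rho=\sqrt{8\big(D+\ln(4dT^2/\varepsilon)\big)/T}$ and the margin $\delta=\gamma+10\Lambda\rho$.\;
Set $f=\Phi+\delta(\Psi+d+1)$. If $b\equiv0$, replace $f$ by $\max\{f,-c\}$.\;
Set $\bar f(Q)=\E f(Q+G)$, where $G$ is uniform on $[-\rho/(2D),\rho/(2D)]^D$.\;
\For{$t=1,\dots,T$}{
Let $\hat Q_t$ be the empirical distribution of $(Z_1,W_1),\dots,(Z_t,W_t)$.\;
Pay $R_t=c-b(Z_t,Z_t,W_t)+t\bar f(\hat Q_t)-(t-1)\bar f(\hat Q_{t-1})$, omitting the last term if $t=1$.\;
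}
\end{algorithm}

\textbf{Margin and smoothing.}
The function $\Phi$ neutralizes stationary imitation. The term $\delta\Psi$ makes every deviation strictly costly. Smoothing at the scale of the sampling error limits what the agent can gain by reacting to that error. Let $n$ denote the number of rounds in which she is not honest, and let $\hon$ denote the honest strategy.

\begin{theorem}[Truthfulness of \ram]\label{thm:ic}
Suppose that $\rho\le\rho_0$, $\delta\Lambda_0\le\Lambda$, $\Phi\ge0$ on $\cP$, and
\begin{equation}\label{eq:cert}
\Phi(LQ)+\Gamma(L,Q)\le\Phi(Q)+\gamma\dev(L)\qquad\text{for all $Q\in\cP^\rho$ and all garblings $L$.}
\end{equation}
Then for every $P\in\cP$ and every strategy $\sigma$,
\begin{equation}\label{eq:ic}
u_P(\hon)-u_P(\sigma)\ge2\Lambda\rho\,\big(\E_{P,\sigma}[n]-\varepsilon\big).
\end{equation}
Consequently, under any belief over $\cP$, every best response is honest in all rounds with probability at least $1-\varepsilon$. Moreover,
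\[
0<u_P(\hon)\le r(P)\le T\big(\Phi(P)+(M+d+2)\delta\big).
\]
\end{theorem}

The key point is that the gain from sampling noise is proportional to the number of deviations. A standard concentration argument would leave an additive error of order $\sqrt T$, which cannot rule out a single lie. Choosing $\Phi$ suitably now gives our main result.

\begin{theorem}[Optimal rent]\label{thm:main}
Let $\varepsilon_T\to0$ with $\ln(1/\varepsilon_T)=o(T)$. For all large $T$ there is an $\varepsilon_T$-truthful instance of \ram{} whose rents $r_T$ satisfy
\[
\lim_{T\to\infty}\frac{r_T(P)}{T}=U(P)\qquad\text{for every }P\in\cP.
\]
No sequence of $\varepsilon_T$-truthful mechanisms has a smaller limit inferior at any $P$. In particular, sublinear rent on all of $\cP$ is achievable if and only if $U\equiv0$.
\end{theorem}

For smooth rent functions the convergence is uniform and fast.

\begin{theorem}[Regret upper bound]\label{thm:rate}
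Let $\Phi$ be a rent function that is $C^2$ near $\cP$. There are constants $C,\rho_*>0$ such that, whenever $\rho\le\rho_*$, an $\varepsilon$-truthful instance of \ram{} satisfies
\[
r(P)\le T\Phi(P)+C\sqrt{T\ln(T/\varepsilon)}\qquad\text{for every }P\in\cP.
\]
\end{theorem}

\subsection{Regret Lower Bound}

Define the \emph{regret} at $P$ as $\sum_i\big(r_i(P)-TU_i(P)\big)$, where the index marks the agent. Our lower bound applies whenever the class contains diluted versions of $P$. It comes from a second kind of imitation: a skilled agent follows the plan of a less skilled one, but feeds it undiluted signals.

\begin{theorem}[The cost of certainty]\label{thm:second}
Let $b\equiv0$ and $g>1$. Suppose that, for some probability vector $q$, the class contains $P_\alpha=\alpha P+(1-\alpha)q\mu^\top$ for all $\alpha\in[1/g,1]$. Then every $\varepsilon$-truthful mechanism satisfies the following.
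\begin{enumerate}
\item[(a)] If $\varepsilon=0$, then $r(P)\ge cT(g-1)$.
\item[(b)] If $0<\varepsilon\le T^{-2}$ and $T\ge T_0$, then
$r(P)\ge cT\ln g+\kappa\,c\min\big\{\sqrt{T\ln(1/\varepsilon)},\,T\big\}$.
\end{enumerate}
Here $\kappa>0$ and $T_0$ depend only on $g$.
\end{theorem}

In Examples~\ref{ex:label} and~\ref{ex:det} with $c>0$, the hypothesis holds with $g=e^{U(P)/c}$ whenever $U(P)>0$. Exact truthfulness therefore raises the payment per round from $c(1+\ln g)$ to at least $cg$.

\begin{corollary}[Minimax regret]\label{cor:minimax}
Consider Example~\ref{ex:label} with $c>0$. For $N\ge3$, all large $T$, and all $0\le\varepsilon\le T^{-2}$, the minimax regret of $\varepsilon$-truthful mechanisms is
\[
\Theta\Big(cN\min\big\{\sqrt{T\ln(1/\varepsilon)},\,T\big\}\Big).
\]
The constants and the threshold on $T$ depend only on $d$ and $\theta_0$. For $N=2$ and $\varepsilon=0$, a fixed agreement bonus minimizes the rent at every $P$ and every $T$.
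\end{corollary}

\begin{example}[Image labeling]
Take the running example of \citet{HSTZ25}, with two labels and two agents who are $90\%$ accurate. Suppose the principal knows only that each is at least $60\%$ accurate. Then $\theta_1=\theta_2=0.8$, $\theta_0=0.2$ and $g=16$. In the limit, a myopic agent costs $c$ per round. A patient agent costs $(1+\ln16)c\approx3.77c$ if she must be truthful with high probability, and $16c$ if she must be truthful with certainty.
\end{example}

\subsection{Discussions}

\textbf{Limited liability.}
When $b\equiv0$, the total payment is $T(c+\bar f(\hat Q_T))\ge0$. If it is settled at the end, the agent is never charged. She then has no reason to leave early, since guessing in the remaining rounds is at least as good.

\textbf{Ground truth.}
The true label can be modeled as an additional honest peer. In Example~\ref{ex:label} the diluted laws remain in the class, so Theorems~\ref{thm:lower} and~\ref{thm:second} still apply. Even verifying every task would not bring the rent below $c\ln(\theta_i/\theta_0)$.

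\textbf{Scope.}
As in \citet{HSTZ25}, the guarantees concern unilateral deviations. By \eqref{eq:ic}, universal honesty is an equilibrium up to a total gain of $2\Lambda\rho\varepsilon$ per agent. We do not exclude collusive equilibria. Participation is required before the first round, and we do not impose their per-signal and no-free-lunch constraints. Adding constraints preserves our lower bounds. For an arbitrary class, we claim neither a uniform rate of convergence nor an efficient algorithm for computing $U$.

\section{Conclusions}

Repetition does not in general replace knowledge of the prior, because a patient agent can supply the data of a different one. We have identified the resulting loss exactly, as the imitation rent. It is attainable at all distributions at once, and in elicitation problems it can grow only logarithmically in the agent's advantage over the weakest admissible type.

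Two questions remain. We fixed the allocation rule, and a principal who may also distort allocations faces a trade-off between distributions. We also treated fully patient agents, and the transition between the myopic and patient regimes under discounting is still to be mapped.

\appendix
\section{Deferred Proofs}

For a map $\tau:\cY\to\cY$, let $L_\tau$ be the corresponding $0/1$ garbling. A Lipschitz function on the ball $\|Q\|\le2$ extends to $\R^D$ with the same constant and the same bounds, by McShane's extension and truncation. Garblings preserve this ball, so it suffices to construct $\Psi$ and rent functions there.

\begin{lemma}\label{lem:basic}
Let $L,L'$ be garblings, let $A,Q'$ be arbitrary matrices in $\R^D$, and let $\|Q\|\le2$.
\begin{enumerate}
\item[(a)] $\|LA\|\le\|A\|$ and $\|(L-I)A\|\le2\dev(L)\|A\|$. Also $\dev(L'L)\le\dev(L')+\dev(L)$ and $s(L)\le\dev(L)$.
\item[(b)] $|\Gamma(L,Q)|\le\dev(L)$ and $|\Gamma(L,Q)-\Gamma(L,Q')|\le\dev(L)\|Q-Q'\|$.
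\item[(c)] $\Gamma(L'L,Q)\ge\Gamma(L,Q)+\Gamma(L',LQ)-3\dev(L)\dev(L')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Column $x$ of $L$ has norm $1$, and column $x$ of $L-I$ has norm $2(1-L(x,x))$. This gives the first two claims. The third follows from $(L'L)(x,x)\ge L'(x,x)L(x,x)\ge L'(x,x)+L(x,x)-1$. For the fourth, each row minimum is at most an off-diagonal entry of that row, and the off-diagonal entries sum to $\dev(L)$.

(b) Since $\beta(x,x,w)=0$, the part of $\Gamma(L,A)$ that is linear in $A$ has absolute value at most $\max|\beta|\dev(L)\|A\|$. Now use (a) and $c+2\max|\beta|\le1$.

(c) Multiplying the decompositions \eqref{eq:doeblin} gives $s(L'L)\ge s(L)+s(L')-s(L)s(L')$. The linear parts of the three gains differ by
\[
\sum_{x,y,z,w}L'(z,y)L(y,x)Q(x,w)\big[\beta(x,z,w)-\beta(x,y,w)-\beta(y,z,w)\big].
\]
The bracket vanishes if $x=y$ or $y=z$. So the sum has absolute value at most $6\max|\beta|\dev(L)\dev(L')$. Finally, $c+6\max|\beta|\le3$.
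\end{proof}

\subsection{Proof of Lemma~\ref{lem:margin}}

If $\tau$ is not the identity and $P\in\cP$, then $L_\tau P\notin\cP$: it either has a zero row or is a nontrivial row permutation of $P$. By compactness, all such matrices are at distance at least some $\Delta\in(0,2]$ from $\cP$. Choose $\rho_0\le\Delta/4$ and $v>0$ such that $\det(QQ^\top)\ge v$ on $\cP^{\rho_0}$. On the ball $\|Q\|\le2$, define the Lipschitz function
\[
\psi(Q)=\det(QQ^\top)-\big(\dist(Q,\cP)-\rho_0\big)_+ .
\]

Fix $Q\in\cP^{\rho_0}$ and $L$. Let $\tau(x)$ maximize $L(\cdot,x)$, and put $m=\sum_x\big(1-L(\tau(x),x)\big)\le d$. Hadamard's inequality gives
\[
(\det L)^2\le\prod_x\sum_zL(z,x)^2\le\prod_xL(\tau(x),x)\le e^{-m}.
\]
Since $1-e^{-m}\ge m/(1+d)$, we obtain
\begin{equation}\label{eq:drop}
\psi(Q)-\psi(LQ)\ge\frac{vm}{1+d}+\big(\dist(LQ,\cP)-\rho_0\big)_+ .
\end{equation}
If $\tau$ is the identity, then $m=\dev(L)$. Otherwise, $\|LQ-L_\tau Q\|\le4m$ and $\dist(L_\tau Q,\cP)\ge\Delta-\rho_0$, so $\dist(LQ,\cP)-\rho_0\ge\Delta/2-4m$. Then either $m\ge\Delta/16$ or the last term of \eqref{eq:drop} is at least $\Delta/4$. Since $\dev(L)\le d$, in every case \eqref{eq:drop} is at least a fixed positive multiple of $\dev(L)$. Rescaling and shifting $\psi$ gives $\Psi$. \qed

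\subsection{Proof of Proposition~\ref{prop:dual}}

For a chain, call $\eta_j=\|Q_j-L_jQ_{j-1}\|$ the \emph{jump} of link $j$. If the chain lies in $\cP^{\rho_0}$, then Lemma~\ref{lem:margin} gives $\dev(L_j)\le\Psi(Q_{j-1})-\Psi(Q_j)+\Lambda_0\eta_j$. Hence
\begin{equation}\label{eq:budget}
\sum_j\dev(L_j)\le M+\Lambda_0\sum_j\eta_j .
\end{equation}
Let $\cS\subseteq\cP^{\rho_0}$ and $\Lambda\ge\Lambda_0$. By \eqref{eq:budget} and Lemma~\ref{lem:basic}(b), we have $0\le U^{\cS}_\Lambda\le M$ on $\cS$. Define the $\Lambda$-Lipschitz function
\[
\Phi^{\cS}_\Lambda(Q)=\sup_{Q'\in\cS}\big\{U^{\cS}_\Lambda(Q')-\Lambda\|Q-Q'\|\big\}.
\]
For $Q\in\cS$, prepending the link $(L,Q')$ to chains from $Q'$ shows that $\Phi^{\cS}_\Lambda(LQ)+\Gamma(L,Q)\le U^{\cS}_\Lambda(Q)$. Taking $L=I$ gives $\Phi^{\cS}_\Lambda\le U^{\cS}_\Lambda$ on $\cS$, and taking $Q'=Q$ in the supremum gives the reverse inequality. Thus
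\begin{equation}\label{eq:chainfn}
\Phi^{\cS}_\Lambda(LQ)+\Gamma(L,Q)\le\Phi^{\cS}_\Lambda(Q)=U^{\cS}_\Lambda(Q)\qquad(Q\in\cS).
\end{equation}
In particular, $\Phi^{\cP}_\Lambda$ is a rent function. Since $U^{\cP}_\Lambda$ is nonincreasing in $\Lambda$, the infimum over rent functions is at most $U(P)$.

Conversely, let $\Phi$ be a $\Lambda$-Lipschitz rent function. By \eqref{eq:lp}, link $j$ of a chain in $\cP$ has value at most $\Phi(Q_{j-1})-\Phi(Q_j)$. Summing and using $\Phi\ge0$ on $\cP$ gives $U(P)\le U^{\cP}_\Lambda(P)\le\Phi(P)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $P,P'\in\cP$ and a garbling $L$, decomposed as in \eqref{eq:doeblin}. Under $P$, the agent can act as follows. In each round she tosses a coin with heads probability $s(L)$. On heads she draws a simulated signal $X'_t$ from $q$, and on tails from $S(\cdot,X_t)$. She runs $\sigma=\sigma_{P'}$ on the simulated signals. She pays for an observation only if $\sigma$ asks for one and the coin shows tails.

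The pairs $(X'_t,W_t)$ are i.i.d.\ with law $LP$. So her utility is $u_{LP}(\sigma)$ plus the expected sum over $t$ of
\[
c\,e_t\one\{\text{heads}\}+b(X_t,Z_t,W_t)-b(X'_t,Z_t,W_t),
\]
where $e_t$ is the effort that $\sigma$ prescribes. The action of $\sigma$ in round $t$ is independent of that round's signals and coin. Given an honest action, the displayed term has mean $\Gamma(L,P)$. Given any other action, its mean is at least
\[
-2\max|\beta|\cdot\Pr[X_t\ne X'_t]\ge-\dev(L)\ge\Gamma(L,P)-2\dev(L).
\]
Therefore
\[
r(P)\ge u_{LP}(\sigma)+T\,\Gamma(L,P)-2\dev(L)\,\E_{LP,\sigma}[n].
\]
The laws of play under $LP$ and under $P'$ differ in total variation by at most $T\|P'-LP\|/2$. Realized utility is bounded because the game is finite, and $\E_{P',\sigma}[n]\le\varepsilon T$. So there is a finite $K$, independent of $P$, $P'$ and $L$, such that
\[
\frac{r(P)}T\ge\frac{r(P')}T+\Gamma(L,P)-2\varepsilon\dev(L)-K\|P'-LP\|.
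\]
Sum this along any chain in $\cP$ from $P$, using $r\ge0$ at its end and \eqref{eq:budget}. Taking the supremum over chains yields $r(P)/T\ge U^{\cP}_{K+2\Lambda_0}(P)-2M\varepsilon\ge U(P)-2M\varepsilon$. \qed

\subsection{Proof of Proposition~\ref{prop:closed}}

We use two observations for the case $b\equiv0$.

\textbf{Dilution chains.}
Suppose $P_\alpha=\alpha P+(1-\alpha)q\mu^\top\in\cP$ for all $\alpha\in[1/g,1]$. Put $\alpha=g^{-1/k}$ and $L=\alpha I+(1-\alpha)q\one^\top$. The links $(L,P_{\alpha^j})$, $j=1,\dots,k$, have no jumps and have total value $ck(1-g^{-1/k})$. Letting $k\to\infty$ gives $U(P)\ge c\ln g$.

\textbf{Truncated logarithms.}
For $a>0$ let $\ell_a(x)=\ln\max\{x,a/e\}$. For $s\in[0,1]$,
\begin{equation}\label{eq:log}
x\ge a\ \text{ and }\ x'\le(1-s)x\quad\Longrightarrow\quad\ell_a(x')+s\le\ell_a(x).
\end{equation}

\textbf{Part (a).}
The pair $(X_i,X_j)$ has law $\theta_i\theta_j\one\{x=w\}/d+(1-\theta_i\theta_j)/d^2$. This matrix is invertible, and each row has its unique maximum on the diagonal. So Assumption~\ref{ass} holds. Dilution with uniform $q$ replaces $\theta_i$ by $\alpha\theta_i$, which gives the claimed lower bounds on $U$. For $N=2$, note that the law depends only on $\theta_1\theta_2\in[\theta_0^2,1]$.

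For the upper bounds, define the affine functions
\[
a_{jk}(Q)=\frac{d\,Q[X_j=X_k]-1}{d-1},
\]
which equal $\theta_j\theta_k$ on the class. By \eqref{eq:doeblin}, $\tr L\le(1-s(L))d+s(L)$. So for $P\in\cP$ and a garbling of agent $i$,
\begin{equation}\label{eq:agree}
a_{ij}(LP)=a_{ij}(P)\,\frac{\tr L-1}{d-1}\le(1-s(L))\,a_{ij}(P),
\end{equation}
while $a_{jk}$ is unchanged for $j,k\ne i$. Let $\ell=\ell_{\theta_0^2}$. By \eqref{eq:log} and \eqref{eq:agree}, the following are rent functions in the three cases, where $i,j,k$ are distinct:
\[
\tfrac c2\big[\ell(a_{ij})+\ell(a_{ik})-\ell(a_{jk})\big]-c\ln\theta_0,\qquad
c\,\ell(a_{12})-c\ln\theta_0^2,\qquad
c\big[\ell(a_{ij})-\ell(a_{jk})\big].
\]
They are smooth near $\cP$ and take the claimed values on it. The first uses the standard identification of skills from triples of workers; see \citet{BC17}.

\textbf{Part (b).}
Suppose $P$ and a nontrivial row permutation of it both lie in $\cP$. If row $x$ is moved, then entry $(x,x)$ of $P-p\mu^\top$ is both nonnegative and nonpositive. Column $x$ of that matrix is then nonpositive and sums to zero, so it vanishes. At least two rows are moved, so two columns of $P$ are multiples of $p$. This contradicts $\det P\ne0$, and Assumption~\ref{ass} follows.

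A garbling $L$ acts as the identity modulo the subspace of vectors with zero sum. On that subspace it equals $(1-s(L))S$. Hence $\det L=(1-s(L))^{d-1}\det S$, where $|\det S|\le1$. Put $a=\lambda^{1/(d-1)}$. By \eqref{eq:log},
\[
\Phi(Q)=c\,\ell_a\big(|\det Q|^{1/(d-1)}\big)-c\ln a
\]
is a rent function, and it is smooth near $\cP$. Dilution with $q=p$ multiplies $P-p\mu^\top$ by $\alpha$ and $\det P$ by $\alpha^{d-1}$. So the dilution chain applies with $g=(|\det P|/\lambda)^{1/(d-1)}$ and gives the matching lower bound.

\textbf{Part (c).}
Swapping the rows changes the sign of the determinant, so Assumption~\ref{ass} holds. By homogeneity take $v_2-v_1=1$. Write $y=L(1,2)$ and $y'=L(2,1)$. Then $\det L=1-y-y'$, and
\[
\Gamma(L,P)=\tfrac12yP(2,1)-y'\big(P(1,1)+\tfrac12P(1,2)\big),\qquad
(LP)(2,1)=y'P(1,1)+(1-y)P(2,1).
\]
The single link with $y'=0$ and $y=1-\lambda/\det P$ stays in the class and has the claimed value.

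For the upper bound, let $\Phi(Q)=\frac12\big(Q(2,1)-\lambda h(Q)\big)$, where
\[
h(Q)=\frac{Q(2,1)}{\max\{\det Q,\lambda/2\}}+\frac6{\lambda^2}\Big(\frac{2\lambda}3-\det Q\Big)_+ .
\]
This function is smooth near $\cP$ and takes the claimed values on it. We check that $h(LP)\ge h(P)$ for $P\in\cP$. If $\det(LP)\ge\lambda/2$, then
\[
h(LP)\ge\frac{(1-y)P(2,1)}{(1-y-y')\det P}\ge h(P).
\]
Otherwise $h(LP)\ge1/\lambda\ge h(P)$. The formulas above also give $\frac12(LP)(2,1)+\Gamma(L,P)\le\frac12P(2,1)$. Together these prove \eqref{eq:lp}. \qed

\subsection{Proof of Theorem~\ref{thm:ic}}

Put $K=2\Lambda$. Since $\delta\Lambda_0\le\Lambda$, the functions $f$ and $\bar f$ are $K$-Lipschitz. By \eqref{eq:cert} and Lemma~\ref{lem:margin},
\begin{equation}\label{eq:strict}
f(LQ)+\Gamma(L,Q)+5K\rho\dev(L)\le f(Q)\qquad(Q\in\cP^\rho).
\end{equation}
The truncation used when $b\equiv0$ preserves \eqref{eq:strict}. Indeed, on $\cP^\rho$ we have $f\ge-\Lambda\rho+\delta(d+1)\ge\delta d$, while $-c+c\,s(L)+5K\rho\dev(L)\le\delta d$.

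Fix $P$ and $\sigma$. Let $L_t=L_{\tau_t}$ and $\bar L=\frac1T\sum_tL_t$. We use only that $L_t$ is independent of the signals of rounds $t,t+1,\dots,T$. Let $E_t$ be the matrix with a single $1$ in position $(X_t,W_t)$, and put
\[
\xi_t=E_t-P,\qquad\Xi=\frac1T\sum_tL_t\xi_t,\qquad\hat P=\frac1T\sum_tE_t .
\]
Then $\hat Q_T=\bar LP+\Xi$. Every dishonest action has $\dev(L_t)\ge1$, so $T\dev(\bar L)\ge n$.

\textbf{Step 1: utility.}
The payments telescope, so
\[
u_P(\sigma)=\E\Big[T\bar f(\hat Q_T)+c\sum_t(1-e_t)+\sum_t\beta(X_t,Z_t,W_t)\Big].
\]
We have $\sum_t(1-e_t)\le\sum_ts(L_t)\le Ts(\bar L)$. The conditional mean of $\beta(X_t,Z_t,W_t)$ is the second term of $\Gamma(L_t,P)$, which is linear in $L_t$. Hence
\begin{equation}\label{eq:util}
u_P(\sigma)\le T\,\E\big[\bar f(\hat Q_T)+\Gamma(\bar L,P)\big],\qquad u_P(\hon)=T\,\E\bar f(\hat P).
\end{equation}

\textbf{Step 2: concentration.}
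For a matrix $A$ of signs, the terms $\langle A,L_t\xi_t\rangle$ are martingale differences, each with conditional range of length at most $2$. The Azuma--Hoeffding inequality and a union bound over $A$ give
\[
\Pr\big[\|\Xi\|>\rho/2\big]\le2^De^{-T\rho^2/8}\le\frac{\varepsilon}{4dT^2}.
\]

\textbf{Step 3: removing the drift.}
Suppose $\|\Xi\|\le\rho/2$. For each value of $G$, the matrix $Q=P+\Xi+G$ is within $\rho$ of $P$, and
\[
\hat Q_T+G=\bar LQ+(I-\bar L)(\Xi+G).
\]
The last term has norm at most $2\rho\dev(\bar L)$. Also $\Gamma(\bar L,P)\le\Gamma(\bar L,Q)+K\rho\dev(\bar L)$. Applying \eqref{eq:strict} and averaging over $G$ gives
\begin{equation}\label{eq:drift}
\bar f(\hat Q_T)+\Gamma(\bar L,P)\le\bar f(P+\Xi)-2K\rho\dev(\bar L).
\end{equation}
If $\|\Xi\|>\rho/2$, then by Lemma~\ref{lem:basic} the left side of \eqref{eq:drift} exceeds the right by at most $(2K+1+2K\rho)\dev(\bar L)\le4Kd$. Combining this with Step~2, \eqref{eq:util} and $\rho\ge1/T$,
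\begin{equation}\label{eq:afterdrift}
u_P(\sigma)\le T\,\E\bar f(P+\Xi)-2K\rho\,\E[n]+K\rho\varepsilon .
\end{equation}

\textbf{Step 4: comparing the noise.}
Each partial derivative of $\bar f$ equals $(D/\rho)\,\E[f(Q+G^+)-f(Q+G^-)]$, where $G^\pm$ is $G$ with that coordinate set to $\pm\rho/(2D)$. So each partial derivative is $(2DK/\rho)$-Lipschitz, and
\begin{equation}\label{eq:taylor}
\big|\bar f(Q+A)-\bar f(Q)-\langle\nabla\bar f(Q),A\rangle\big|\le\frac{DK}\rho\|A\|^2 .
\end{equation}
We use Lindeberg's replacement method. Let
\[
H_t=P+\frac1T\Big(\sum_{t'\le t}L_{t'}\xi_{t'}+\sum_{t'>t}\xi_{t'}\Big),
\]
so that $H_0=\hat P$ and $H_T=P+\Xi$. Write $H_{t-1}=A_t+\xi_t/T$ and $H_t=A_t+L_t\xi_t/T$. The pair $(A_t,L_t)$ is independent of $\xi_t$, which has mean zero and norm at most $2$. Moreover $H_t=H_{t-1}$ when $L_t=I$. Expanding both terms at $A_t$ by \eqref{eq:taylor}, the linear terms vanish in expectation, and
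\[
\E\big[\bar f(H_t)-\bar f(H_{t-1})\big]\le\frac{8DK}{\rho T^2}\Pr[L_t\ne I].
\]
Summing over $t$ and using $T\rho^2\ge8D$ gives $T\,\E\bar f(P+\Xi)\le u_P(\hon)+K\rho\,\E[n]$. Together with \eqref{eq:afterdrift}, this proves \eqref{eq:ic}.

\textbf{Step 5: consequences.}
Average \eqref{eq:ic} over any belief. For a best response the left side is at most zero, so $\Pr[n\ge1]\le\E[n]\le\varepsilon$.

Next, $\E\|\hat P-P\|\le\sqrt{D/T}\le\rho/2$ and $\|G\|\le\rho/2$, so $|u_P(\hon)-Tf(P)|\le TK\rho$. Since $f(P)\ge\delta>K\rho$, the honest utility is positive. Finally, \eqref{eq:ic} gives $r(P)\le u_P(\hon)+K\rho\varepsilon\le T(f(P)+2K\rho)$. The stated bound follows from $f(P)\le\Phi(P)+\delta(M+d+1)$ and $2K\rho\le\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:ic} needs the incentive constraints on a neighborhood of $\cP$. We first show that this enlargement is cheap.

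\begin{lemma}\label{lem:fatten}
If $\Lambda\ge2\Lambda_0$, $\rho\le\rho_0$ and $\Lambda\rho\le1$, then for every $P\in\cP$,
\[
U^{\cP^\rho}_\Lambda(P)\le U^{\cP}_\Lambda(P)+(24M+2)\sqrt{\Lambda\rho}.
\]
\end{lemma}

\begin{proof}
Put $h=\sqrt{\Lambda\rho}$, so that $\rho\le h\le1$. Take a chain in $\cP^\rho$ from $P$ with nonnegative value. Let $A=\sum_j\dev(L_j)$ and $B=\sum_j\eta_j$. Nonnegativity and Lemma~\ref{lem:basic}(b) give $\Lambda B\le A$. With \eqref{eq:budget}, this yields $A\le2M$ and $B\le M$.

Partition the links into consecutive groups. A link with $\dev(L_j)\ge h$ is \emph{large} and forms its own group. Collect the other links from left to right. Close a group when its total deviation reaches $h$, when the next link is large, or when the chain ends. At most $A/h$ groups have total deviation at least $h$. Every other group is last or precedes a large link. So there are at most $4M/h+1$ groups.

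Consider a group of links that are not large. Renumber them $1,\dots,k$, starting from $Q_0$. Let $a<2h$ be their total deviation and $\eta$ their total jump. Put $K_j=L_j\cdots L_1$. Lemma~\ref{lem:basic}(a) gives $\|Q_j-K_jQ_0\|\le\eta$ and $\dev(K_j)\le a$. Repeated use of parts (b) and (c) then gives
\[
\Gamma(K_k,Q_0)\ge\sum_{j=1}^k\Gamma(L_j,Q_{j-1})-a\eta-3a^2 .
\]
So replacing the group by the single link $(K_k,Q_k)$ loses at most $2h\eta+6ha$. Over all groups the loss is at most $2hB+6hA\le14Mh$, and the total deviation does not increase.

Now move each point of the shortened chain to a nearest point of $\cP$. The gains fall by at most $\rho A\le2Mh$ in total. Each jump grows by at most $2\rho$, which costs at most $2\Lambda\rho(4M/h+1)\le(8M+2)h$. The result is a chain in $\cP$ from $P$, and the three losses sum to $(24M+2)h$.
\end{proof}

The hypothesis on $\varepsilon_T$ implies $\rho\to0$. Run \ram{} with $\Lambda=\rho^{-1/2}$, $\gamma=0$ and $\Phi=\Phi^{\cP^\rho}_\Lambda$. Then $\delta=10\sqrt\rho$. For large $T$, the hypotheses of Lemma~\ref{lem:fatten} hold, and by \eqref{eq:chainfn} so do those of Theorem~\ref{thm:ic}. Hence the mechanism is $\varepsilon_T$-truthful, and
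\[
r_T(P)/T\le U^{\cP}_\Lambda(P)+O(\rho^{1/4})\qquad\text{for all }P\in\cP .
\]
Since $\Lambda\to\infty$, the right side tends to $U(P)$. Theorem~\ref{thm:lower} gives the reverse inequality for every sequence of $\varepsilon_T$-truthful mechanisms. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

Let $\Lambda\ge1$ be a Lipschitz constant of $\Phi$. Choose $\rho_1\le\rho_0$ such that $\Phi$ is $C^2$ on an open set containing $\cP^{3\rho_1}$. Let $K_2$ bound its second derivative on $\cP^{3\rho_1}$ as a bilinear form. Take $P\in\cP$ and $Q=P+A$ with $\|A\|\le\rho\le\rho_1$. For $t\in[0,1]$, put $Q_t=P+tA$ and $\varphi(t)=\Phi(LQ_t)-\Phi(Q_t)$.

If $\dev(L)\le\rho_1/2$, then $\|LQ_t-Q_t\|\le4\dev(L)\le2\rho_1$, so the segment from $Q_t$ to $LQ_t$ lies in $\cP^{3\rho_1}$. Hence
\[
\varphi'(t)=\langle\nabla\Phi(LQ_t),(L-I)A\rangle+\langle\nabla\Phi(LQ_t)-\nabla\Phi(Q_t),A\rangle\le(2\Lambda+4K_2)\rho\dev(L).
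\]
If $\dev(L)>\rho_1/2$, then $\varphi(1)-\varphi(0)\le2\Lambda\rho\le(4\Lambda/\rho_1)\rho\dev(L)$.

In both cases, $\varphi(0)+\Gamma(L,P)\le0$ by \eqref{eq:lp}, and $\Gamma(L,Q)\le\Gamma(L,P)+\rho\dev(L)$. So \eqref{eq:cert} holds with $\gamma=(1+4K_2+4\Lambda/\rho_1)\rho$. Then $\delta=O(\rho)$, and $\delta\Lambda_0\le\Lambda$ once $\rho$ is below a constant $\rho_*\le\rho_1$. Theorem~\ref{thm:ic} applies, and $T\rho=O(\sqrt{T\ln(T/\varepsilon)})$. \qed

\subsection{Proof of Theorem~\ref{thm:second}}

Write $\nu=q\mu^\top$.

\begin{lemma}\label{lem:over}
Let $b\equiv0$. Suppose that $Q,Q'\in\cP$ have peer marginal $\mu$ and $Q'=\alpha Q+(1-\alpha)\nu$ with $0<\alpha<1$. If $\sigma$ is a best response under $Q'$, then
\[
r(Q)\ge r(Q')+c\Big(\frac1\alpha-1\Big)\,\E_{Q,\sigma}\sum_te_t .
\]
\end{lemma}

\begin{proof}
Let $V(h)$ be the optimal continuation utility under $Q'$ after the public history $h$. It does not depend on the agent's past observations, since rounds are independent and payments depend only on public data. Let $J_h(z,w)$ be the expected current payment plus the next value of $V$ when the reports are $(z,w)$. Then $V(h)$ is the maximum of $\langle L_\tau Q',J_h\rangle-ce$ over actions $(e,\tau)$.

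Write $h_t$ for the history before round $t$, and $L_t=L_{\tau_t}$. For any law $\tilde Q$, telescoping gives
\[
u_{\tilde Q}(\sigma)-r(Q')=\sum_t\E_{\tilde Q,\sigma}\big[\langle L_t\tilde Q,J_{h_t}\rangle-c\,e_t-V(h_t)\big].
\]
For $\tilde Q=Q'$, every bracket is nonpositive and the left side is zero. So $\sigma$ chooses maximizing actions almost surely under $Q'$. Since $Q\le Q'/\alpha$ entrywise, it also does so almost surely under $Q$. Taking $\tilde Q=Q$ and using $Q-Q'=(1/\alpha-1)(Q'-\nu)$, we get
\[
u_Q(\sigma)-r(Q')=\Big(\frac1\alpha-1\Big)\sum_t\E_{Q,\sigma}\big\langle L_t(Q'-\nu),J_{h_t}\big\rangle .
\]
If $e_t=0$, then $\tau_t$ is constant and $L_tQ'=L_t\nu$, so the term is zero. If $e_t=1$, the agent could instead skip the observation and draw her report from $L_tq$. Hence $\langle L_tQ',J_{h_t}\rangle-c=V(h_t)\ge\langle L_t\nu,J_{h_t}\rangle$, and the term is at least $c$.
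\end{proof}

\textbf{Part (a).}
Apply Lemma~\ref{lem:over} with $Q=P$, $Q'=P_{1/g}$ and $\sigma=\sigma_{Q'}$. This strategy observes in every round almost surely under $Q'$, and hence under $Q$. Since $r(Q')\ge0$, we get $r(P)\ge cT(g-1)$.

\textbf{Part (b).}
Let $1/g\le\alpha'<\alpha\le1$. Then $P_{\alpha'}=(\alpha'/\alpha)P_\alpha+(1-\alpha'/\alpha)\nu$. Also, summing over the support of $P+\nu$,
\[
\chi^2:=\chi^2(P_\alpha\,\|\,P_{\alpha'})=(\alpha-\alpha')^2\sum_{x,w}\frac{(P-\nu)^2}{\alpha'P+(1-\alpha')\nu}\le\frac{2(\alpha-\alpha')^2}{\min\{\alpha',1-\alpha'\}} .
\]
Call the step from $\alpha'$ to $\alpha$ \emph{short} if $T\chi^2\le\frac12\ln(1/\varepsilon)$. For a short step, the Cauchy--Schwarz inequality bounds the probability under $P_\alpha$ that $\sigma_{P_{\alpha'}}$ is ever dishonest by $\varepsilon^{1/2}(1+\chi^2)^{T/2}\le\varepsilon^{1/4}$. Lemma~\ref{lem:over} then gives
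\begin{equation}\label{eq:step}
r(P_\alpha)-r(P_{\alpha'})\ge(1-\varepsilon^{1/4})\,cT\,\frac{\alpha-\alpha'}{\alpha'} .
\end{equation}

Put $a=1/g$, $a'=(1+a)/2$, $\omega=\min\{a,1-a'\}$, and
\[
h_0=\min\Big\{a'-a,\ \sqrt{\omega\ln(1/\varepsilon)/(4T)}\Big\}.
\]
Divide $[a,a']$ into equal steps of length $h\in[h_0/2,h_0]$. These steps are short. Divide $[a',1]$ into equal steps of length $h'\le a$. They have $\chi^2\le2h'$, so they are short when $h'$ is small enough.

For each step let $x=(\alpha-\alpha')/\alpha'$, so that $x\ge\ln(1+x)=\ln(\alpha/\alpha')$. For the $(a'-a)/h$ steps in $[a,a']$ we have $x\ge h$, and so $x-\ln(1+x)\ge h-\ln(1+h)\ge h^2/6$. Summing \eqref{eq:step} over all steps and using $r(P_a)\ge0$,
\[
r(P)\ge(1-\varepsilon^{1/4})\,cT\Big(\ln g+\frac{(a'-a)h}6\Big).
\]
Here $h\ge\kappa'\min\{\sqrt{\ln(1/\varepsilon)/T},1\}$, with $\kappa'>0$ depending only on $g$. Since $\varepsilon^{1/4}\le T^{-1/2}$ and $\ln(1/\varepsilon)\ge2\ln T$, we have $\varepsilon^{1/4}(1+\ln g)\le(a'-a)h/12$ for all $T\ge T_0(g)$. Then $r(P)\ge cT\big(\ln g+(a'-a)h/12\big)$, as claimed. \qed

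\subsection{Proof of Corollary~\ref{cor:minimax}}

By homogeneity take $c=1$. Consider first the fixed agreement bonus
\[
R_t=\frac{d\,\one\{Z_{it}=Z_{jt}\}-1}{(d-1)\,\theta_0^2},
\]
where $j$ is a fixed peer of $i$. By \eqref{eq:agree}, in each round honesty earns $\theta_i\theta_j/\theta_0^2\ge1$, any lie earns less, and not observing earns $0$. Rounds do not interact, so this mechanism is $0$-truthful with rent $T(\theta_i\theta_j/\theta_0^2-1)$. For $N=2$ this matches Theorem~\ref{thm:second}(a) with $g=\theta_1\theta_2/\theta_0^2$, or the participation constraint if $g=1$. This proves the last claim.

Now let $N\ge3$. For the lower bound, take all skills equal to $1$ and apply Theorem~\ref{thm:second} to each agent with $g=1/\theta_0$. When $\varepsilon=0$, use $g-1>\ln g$.

For the upper bound, assign two peers to each agent and run \ram{} on the reports of that triple. The proof of Theorem~\ref{thm:ic} allows strategies to depend on any information from earlier rounds, so the remaining agents do not matter. Then $D=d^3$, and all constants depend only on $d$ and $\theta_0$. If $\varepsilon>0$ and $\rho\le\rho_*$, then Theorem~\ref{thm:rate} and Proposition~\ref{prop:closed}(a) give regret $O(N\sqrt{T\ln(1/\varepsilon)})$, because $\varepsilon\le T^{-2}$. Otherwise $\ln(1/\varepsilon)=\Omega(T)$. The fixed bonus has regret $O(NT)$ for every $\varepsilon$, and the better of the two mechanisms gives the stated bound. \qed

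\end{document}
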